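\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\large\bf Boundedness and optimal convergence rates for a tumor angiogenesis model with chemotaxis--haptotaxis in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the tumor angiogenesis model
$$
\left\{\begin{array}{l}
p_t=\Delta p-\nabla\cdot\Big(p\big(\dfrac{\alpha}{1+c}\nabla c+\rho\nabla w\big)\Big)+\lambda p(1-p),\\
c_t=\Delta c-c-\mu pc,\\
w_t=\gamma p(1-w)
\end{array}\right.
$$
with no-flux boundary conditions in a smooth bounded domain $\Omega\subset\mathbb R^N$. For every $N\ge1$, all positive parameters and all regular nonnegative initial data with $p_0\not\equiv0$, we prove that the classical solution is global and bounded, and that it converges uniformly to $(1,0,1)$. The three components converge at the exponential rates $\min\{\lambda,\gamma,1+\mu+\lambda_1\}$, $1+\mu$ and $\gamma$, where $\lambda_1$ is the first nonzero Neumann eigenvalue of $-\Delta$, and each rate is optimal. Previously, boundedness was known for $N\le2$, convergence for $N\le 2$ and $w_0>1-1/\rho$, and explicit rates for $N=1$ under the same condition.
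\end{abstract}

\noindent{\bf\em Key words:} Angiogenesis, chemotaxis, haptotaxis, boundedness, higher dimensions, optimal decay

\noindent{\bf\em 2020 Mathematics Subject Classification:} 35A01, 35B40, 35B45, 35K57, 35Q92, 92C17

\section{Introduction}

A solid tumor can grow beyond a small size only if it attracts blood vessels from the surrounding tissue. It does so by releasing a diffusible signal, the tumor angiogenic factor. The endothelial cells of nearby vessels move up the gradient of this signal. They also move up the gradient of fibronectin, an adhesive protein which is bound to the tissue and which the cells themselves produce and degrade. A widely used continuum description of these two kinds of motion is due to Anderson and Chaplain \cite{AC}.

We study the variant analyzed by Morales-Rodrigo and Tello \cite{MT} and by Pang and Wang \cite{PW}:
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
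p_t=\Delta p-\nabla\cdot\Big(p\big(\dfrac{\alpha}{1+c}\nabla c+\rho\nabla w\big)\Big)+\lambda p(1-p),& x\in\Omega,\ t>0,\\
c_t=\Delta c-c-\mu pc,& x\in\Omega,\ t>0,\\
w_t=\gamma p(1-w),& x\in\Omega,\ t>0,\\[1mm]
\partial_\nu p-p\big(\dfrac{\alpha}{1+c}\partial_\nu c+\rho\,\partial_\nu w\big)=\partial_\nu c=0,& x\in\partial\Omega,\ t>0,\\[2mm]
(p,c,w)(x,0)=(p_0,c_0,w_0)(x),& x\in\Omega.
\end{array}\right.
\end{equation}
Here $\Omega\subset\mathbb R^N$ is a bounded domain with smooth boundary, $p$ is the density of endothelial cells, and $c$ and $w$ are the concentrations of the angiogenic factor and of fibronectin. The hypothesis on the data is that of \cite{PW}:
\begin{equation}\label{data}
\left\{\begin{array}{l}
p_0,c_0,w_0\in C^{2+\beta}(\overline\Omega)\ \text{for some }\beta\in(0,1),\quad p_0,c_0,w_0\ge0,\quad p_0\not\equiv0,\\
(p_0,c_0,w_0)\ \text{satisfies the boundary conditions in \eqref{sys}.}
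\end{array}\right.
\end{equation}

Two simpler systems are closely related to \eqref{sys}. The first is the chemotaxis system with signal consumption,
\begin{equation}\label{cons}
p_t=\Delta p-\nabla\cdot(p\nabla c)+\lambda p(1-p),\qquad c_t=\Delta c-pc.
\end{equation}
For $\lambda=0$, Tao and Winkler \cite{TW} obtained eventually smooth weak solutions in three-dimensional convex domains. Lankeit and Wang \cite{LW} obtained bounded classical solutions in any dimension when $\lambda$ is large in terms of $\|c_0\|_{L^\infty}$. Very recently Shi, Wang and Yang \cite{SWY1,SWY2} proved that \eqref{cons} with $\lambda=0$ has global classical solutions for large data, first in $\mathbb R^3$ and then in bounded domains of any dimension, with bounds on each finite time interval.

The second is the haptotaxis system
\begin{equation}\label{hapto}
p_t=\Delta p-\rho\nabla\cdot(p\nabla w)+\lambda p(1-p),\qquad w_t=\gamma p(1-w),
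\end{equation}
in which $w$ is not smoothed by the evolution. For systems of this type, see \cite{CPZ} for weak and small-data solutions in higher dimensions, and \cite{XW} for stabilization when $N\le2$.

For the full problem \eqref{sys}, global existence in the plane was proved in \cite{MT}, together with convergence when $w_0>1$ or $w_0$ is close to $1$. Pang and Wang \cite{PW} proved that $p$ is bounded when $N\le2$. Assuming in addition that $w_0>1-\frac1\rho$, they showed that $(p,w)\to(1,1)$ in $L^r(\Omega)$ for finite $r$. For $N=1$ they obtained the exponential rates $\min\{\lambda_1,1,\gamma,\lambda\}-\epsilon$, $1-\epsilon$ and $\gamma-\epsilon$ for $p$, $c$ and $w$. Here and below $\lambda_1$ is the first nonzero Neumann eigenvalue of $-\Delta$ in $\Omega$. Uniform convergence of $p$ and $w$ in the plane was left open in \cite[Remark 3.1]{PW}. We know of no large-data result on classical solutions of \eqref{sys} for $N\ge3$.

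Our first result removes the restriction on the dimension. It allows $\alpha=0$, and so it covers \eqref{hapto} as well.

\begin{theorem}\label{T1}
Let $N\ge1$, $\alpha,\rho\ge0$ and $\lambda,\mu,\gamma>0$, and assume \eqref{data}. Then \eqref{sys} has a unique global solution $(p,c,w)\in(C^{2,1}(\overline\Omega\times[0,\infty)))^3$. Its components are nonnegative, and $\sup_{t\ge0}\|p(\cdot,t)\|_{L^\infty(\Omega)}<\infty$.
\end{theorem}

Our second result removes the condition on $w_0$ and determines the exact rates.

\begin{theorem}\label{T2}
Under the assumptions of Theorem \ref{T1}, let $\kappa:=\min\{\lambda,\gamma,1+\mu+\lambda_1\}$. There is $C>0$ such that for all $t\ge0$
\begin{align}
\|p(\cdot,t)-1\|_{L^\infty(\Omega)}&\le Ce^{-\kappa t},\label{rp}\\
\|c(\cdot,t)\|_{W^{1,\infty}(\Omega)}&\le Ce^{-(1+\mu)t},\label{rc}\\
\|w(\cdot,t)-1\|_{W^{1,\infty}(\Omega)}&\le Ce^{-\gamma t}.\label{rw}
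\end{align}
These rates are optimal. Every solution satisfies
\begin{equation}\label{low}
\int_\Omega c(\cdot,t)\ge C^{-1}e^{-(1+\mu)t}\int_\Omega c_0,\qquad |w(x,t)-1|\ge C^{-1}e^{-\gamma t}|w_0(x)-1|,
\end{equation}
and for every $\Omega$ and all positive parameters there are data satisfying \eqref{data} for which $\liminf_{t\to\infty}e^{\kappa t}\|p(\cdot,t)-1\|_{L^\infty(\Omega)}>0$.
\end{theorem}

The main obstacle is that no useful a priori bound on $\nabla w$ is available. The arguments of \cite{SWY1,SWY2} rest on a cancellation between the entropy of $p$ and a gradient functional of $c$. The corresponding term for $w$ has the wrong sign where $w<1$, and this is also the source of the condition $w_0>1-\frac1\rho$ in \cite{PW}. We therefore use no spatial derivative of $w$ until $p$ is known to be bounded. As in \cite{MT,PW} we put $q=p/a$ with $a=(1+c)^\alpha e^{\rho w}$, but we treat $a$ as a rough coefficient of which only $a_t$ is controlled.

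The proof of Theorem \ref{T1} then runs as follows. For an exponent $k$ close to $1$, the logistic term gives a local bound for $q^{k+1}$ at every scale, however small $\lambda$ is (Lemma \ref{Lenergy}). Smallness of a scale-invariant integral of $q^k$ passes from one scale to the next smaller one (Lemma \ref{Ldecay}). Hence, around a very large maximum of $q$, this integral is bounded below on many scales. Each of these scales removes a fixed fraction of $c$. Once $c$ is small, each scale also gives a pointwise lower bound for $q$ (Lemma \ref{Llower}), and so removes a fixed fraction of $|w-1|$. Thus both attractants are exhausted near the maximum, and the logistic term then excludes it. The same lower bound replaces the Lyapunov functional of \cite{MT,PW} in the proof of Theorem \ref{T2}.

Several ingredients have precedents. A scale-invariant density integral with an $\varepsilon$-regularity criterion, the splitting of $c$ into a caloric part and a potential, and the principle that concentration forces the signal to vanish all appear in \cite{SWY1,SWY2}. High integrability when the damping dominates the signal is the mechanism of \cite{LW}. The level-set iteration and the logarithmic estimate are those of De Giorgi and Moser (see \cite{LSU,Moser}). The new points are the entropy-free estimates with a rough time-dependent weight, and the depletion of the non-diffusing attractant.

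\section{Proof of Theorem 1.1}

We write $\|\cdot\|_s$ for the norm of $L^s(\Omega)$. Let $d$ be the inner (path) distance of $\overline\Omega$, and set
$$
R:=1+\max d,\qquad B_r(x):=\{y\in\Omega:d(x,y)<r\},\qquad Q_r(x,t):=B_r(x)\times(t-r^2,t].
$$
We first collect standard facts about the Neumann heat semigroup $e^{t\Delta}$ and its kernel $K$. Part (i) is from \cite[Lemma 1.3]{Win}, part (ii) from \cite{HP,LSU}, and part (iii) from \cite{GS}. Part (iv) is the Gagliardo--Nirenberg inequality integrated in time.

\begin{lemma}\label{Llin}
{\rm(i)} For $1\le s\le\infty$ we have $\|\nabla e^{t\Delta}\varphi\|_s\le C(1+t^{-1/2})e^{-\lambda_1t}\|\varphi\|_s$. By duality, the operator defined by $\int_\Omega(e^{t\Delta}\nabla\cdot G)\varphi=-\int_\Omega G\cdot\nabla e^{t\Delta}\varphi$ obeys the same bound in $L^\infty$.

{\rm(ii)} Let $1<s<\infty$, $v_t-\Delta v+v=f$ in $\Omega\times(0,T)$, $\partial_\nu v=0$, and $v(0)=v_0\in W^{2,s}(\Omega)$ with $\partial_\nu v_0=0$. Then
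$$\|v\|_{W^{2,1}_s(\Omega\times(0,T))}\le C_s\big(\|f\|_{L^s(\Omega\times(0,T))}+\|v_0\|_{W^{2,s}}\big)$$
with $C_s$ independent of $T$. For $v_0=0$, $C_s$ is bounded on $2\le s\le3$ by interpolation. If $s>N+2$ and $\beta'=1-\frac{N+2}s$, then $W^{2,1}_s$ embeds into $C([0,T];W^{2-2/s,s})\subset C([0,T];C^{1+\beta'})$ and into $C^{\beta'/2}([0,T];C^1)$.

{\rm(iii)} For $x,y\in\overline\Omega$ and $0<r,\sqrt t\le8R$ we have $C^{-1}r^N\le|B_r(x)|\le Cr^N$, the Poincar\'e inequality holds on $B_r(x)$ with constant $Cr$, and
$$
C^{-1}t^{-N/2}e^{-Cd(x,y)^2/t}\le K(x,y,t)\le Ct^{-N/2}e^{-d(x,y)^2/(Ct)}.
$$
A solution of the heat equation in $Q_r(z)$ with $\partial_\nu v=0$ on $\partial\Omega$ satisfies $|v(z)|^2\le Cr^{-N-2}\iint_{Q_r(z)}v^2$.

{\rm(iv)} With $\chi:=1+\frac2N$, we have $\|v^2\|_{L^\chi(\Omega\times I)}\le C\big(\sup_I\int_\Omega v^2+\int_I\int_\Omega(|\nabla v|^2+v^2)\big)$ for every interval $I$.
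\end{lemma}

Put
$$
\Phi:=\alpha\ln(1+c)+\rho w,\qquad a:=e^\Phi,\qquad q:=p/a.
$$
Since $\nabla p-p\nabla\Phi=a\nabla q$, the first equation of \eqref{sys} and its boundary condition become
\begin{equation}\label{qeq}
q_t=\Delta q+\nabla\Phi\cdot\nabla q+\big(\lambda(1-p)-\Phi_t\big)q,\qquad\partial_\nu q=0.
\end{equation}

\begin{lemma}\label{Lloc}
Problem \eqref{sys} has a unique maximal solution in $(C^{2,1}(\overline\Omega\times[0,T_{\max})))^3$. It satisfies $p>0$ for $t>0$, and
\begin{equation}\label{basic}
0\le c\le\|c_0\|_\infty e^{-t},\qquad w-1=(w_0-1)\exp\Big(-\gamma\int_0^tp\Big),\qquad1\le a\le A,
\end{equation}
where $A$ depends only on $\alpha$, $\rho$, $\|c_0\|_\infty$ and $\|w_0\|_\infty$.
\end{lemma}

\begin{proof}
Fix $s>N+2$ and $T\le1$. Consider the functions $\tilde p\in C([0,T];C^1(\overline\Omega))$ with $\tilde p(0)=p_0$ and $\|\tilde p-p_0\|\le1$. Given $\tilde p$, solve the equations for $c$ and $w$ with $\tilde p$ in place of $p$. Then $c\ge0$, $\nabla\Phi$ is bounded and $\Phi_t\in L^s$. Next solve the linear problem \eqref{qeq} with $\tilde p$ in place of $p$ and $q(0)=p_0e^{-\Phi(0)}$.

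By linear $L^s$ theory \cite{LSU}, $c,q\in W^{2,1}_s$ and $w\in C^1([0,T];C^1)$ are bounded and depend Lipschitz continuously on $\tilde p$, uniformly in $T$. Differences of two such triples vanish at $t=0$, so the last embedding in Lemma \ref{Llin}(ii) gains a factor $T^{\beta'/2}$. Thus $\tilde p\mapsto e^\Phi q$ is a contractive self-map for small $T$. This $T$ depends only on the norms of $c(0),q(0)$ in $W^{2-2/s,s}$ and of $w(0)$ in $C^1$. Existence and uniqueness follow.

The function $w$ inherits the spatial regularity of $c$, $q$ and $w_0$ from the ordinary differential equation $w_t=\gamma(1+c)^\alpha qe^{\rho w}(1-w)$. Schauder estimates, applied first to $c$ and then to $q$, therefore give the stated regularity. The remaining assertions follow from the maximum principle and from integrating the equation for $w$.
\end{proof}

The next lemma reduces Theorem \ref{T1} to a bound for $p$. It uses the identity
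\begin{equation}\label{gradw}
\partial_t\nabla w=-\gamma p\big(1+\rho(w-1)\big)\nabla w-\gamma(w-1)\Big(a\nabla q+\frac{\alpha p}{1+c}\nabla c\Big),
\end{equation}
obtained by differentiating the third equation of \eqref{sys}.

\begin{lemma}\label{Lext}
Suppose that $p$ is bounded in $\Omega\times(0,T_{\max})$. Fix $s>N+2$, and let $X(t):=\|\nabla w(t)\|_{2s}$ and $Y(t):=\|\nabla q(t)\|_{2s}$. Then $T_{\max}=\infty$, and with $C$ independent of $t$,
\begin{equation}\label{XY}
\|\nabla c(t)\|_\infty\le Ce^{-t},\qquad
\int_0^tY^{2s}+\|q\|^s_{W^{2,1}_s(\Omega\times(0,t))}\le C+C\int_0^t(1+X)^{2s}.
\end{equation}
\end{lemma}

\begin{proof}
We have $pc\le Ce^{-t}$. By Lemma \ref{Llin}(i),(ii), this gives the bound for $\nabla c$ and shows that $c\in W^{2,1}_s(\Omega\times(0,T_{\max}))$. By \eqref{qeq},
$$\|q_t-\Delta q+q\|_s\le C(1+X)Y+C(1+\|c_t\|_s).$$
The Gagliardo--Nirenberg inequality gives $Y^2\le C\|q\|_\infty\|q\|_{W^{2,s}}$. Hence
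$$
\int_0^tY^{2s}\le C\|q\|^s_{W^{2,1}_s(\Omega\times(0,t))}\le C(1+t)+C\int_0^t(1+X)^sY^s,
$$
and Young's inequality yields \eqref{XY} for $t<T_{\max}$.

Suppose that $T_{\max}<\infty$. Then \eqref{gradw} and \eqref{XY} give $X(t)^{2s}\le C+C\int_0^tX^{2s}$, so $X$ is bounded. Thus $q\in W^{2,1}_s(\Omega\times(0,T_{\max}))$. It follows that $\nabla q$ is bounded, and by \eqref{gradw} so is $\nabla w$. The norms that determine the existence time in Lemma \ref{Lloc} therefore stay bounded, which contradicts maximality.
\end{proof}

To bound $p$ we work locally. A \emph{frame} is a point $z_0=(x_0,t_0)$, $x_0\in\overline\Omega$, together with a radius $r\in(0,R]$ such that $64r^2\le t_0<T_{\max}$. To work in this frame means to use the variables $(x-x_0)/r$ and $(t-t_0)/r^2$, and to replace $(p,q)$ by $(r^2p,r^2q)$, without changing notation. On $D:=(\Omega-x_0)/r$ we then have
\begin{equation}\label{resc}
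\begin{gathered}
aq_t-\nabla\cdot(a\nabla q)=-a_tq+\lambda p(r^2-p),\qquad p=aq,\\
c_t=\Delta c-r^2c-\mu pc,\qquad w_t=\gamma p(1-w),
\end{gathered}
\end{equation}
with $\partial_\nu q=\partial_\nu c=0$. In a frame, $B_\sigma$ and $Q_\sigma$ are centered at the origin. Lemma \ref{Llin}(iii), for radii up to $8$, and Lemma \ref{Llin}(iv) hold on $D$ uniformly in the frame. For the rest of this section, \emph{constants do not depend on the frame}.

Cutoff functions are Lipschitz functions of time and of the inner distance. They need not vanish on $\partial D$. All energy estimates come from the identity
\begin{equation}\label{chain}
\partial_t(aH(f))-\nabla\cdot(a\nabla H(f))+aH''(f)|\nabla f|^2=a_tH(f)+H'(f)\big(af_t-\nabla\cdot(a\nabla f)\big),
\end{equation}
which we use for nonsmooth convex $H$ after the usual approximation. We begin with the control of $a_t$.

\begin{lemma}\label{Lsplit}
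Let $1<s<\infty$ and $0<\sigma<\sigma'\le8$. In any frame there are $g_1,g\ge0$ such that
$$
|c_t|\le C(\sigma'-\sigma)^{-2}+g_1,\qquad|a_t|\le C(\sigma'-\sigma)^{-2}+g\qquad\text{in }Q_\sigma,
$$
$$
\|g_1\|_{L^s(Q_\sigma)}\le C'_s\|pc\|_{L^s(Q_{\sigma'})},\qquad
\|g\|_{L^s(Q_\sigma)}\le C'_s\|(c+|w-1|)q\|_{L^s(Q_{\sigma'})}.
$$
The constants do not depend on $\sigma,\sigma'$, and $C'_s$ is bounded for $2\le s\le3$.
\end{lemma}

\begin{proof}
Let $\hat c$ solve $\hat c_t=\Delta\hat c-r^2\hat c+\mu pc\,\mathbf 1_{Q_{\sigma'}}$ in $D$, with Neumann conditions and $\hat c=0$ at time $-\sigma'^2$. Put $g_1:=|\hat c_t|$. Its bound is the rescaled form of Lemma \ref{Llin}(ii).

By comparison, $0\le c+\hat c\le\|c_0\|_\infty$. So $v:=e^{r^2t}(c+\hat c)$ is a bounded solution of the Neumann heat equation in $Q_{\sigma'}$. Let $z\in Q_\sigma$ and $b:=\sigma'-\sigma$, so that $Q_b(z)\subset Q_{\sigma'}$. Testing with $v\zeta^2$ and with $v_t\zeta^2$, for suitable cutoffs $\zeta$, gives
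$$\iint_{Q_{b/2}(z)}v_t^2\le Cb^{-4}\iint_{Q_b(z)}v^2.$$
Since $v_t$ solves the same problem, Lemma \ref{Llin}(iii) gives $|v_t(z)|\le Cb^{-2}$. This proves the claim for $c_t$. The claim for $a_t$ follows from $|a_t|\le C(|c_t|+|w-1|q)$.
\end{proof}

The following estimate is where the logistic term acts.

\begin{lemma}\label{Lenergy}
For each $n>1$ there is $\eta_n>0$, with $\eta_n=\eta_2$ for $n\le2$, that has the following property. If $0<\sigma\le4$ and $(n-1)\sup_{Q_{2\sigma}}(c+|w-1|)\le\eta_n$ in some frame, then
$$
\sup_{-\sigma^2<t\le0}\int_{B_\sigma}q^n+\iint_{Q_\sigma}\big(|\nabla q^{n/2}|^2+q^{n+1}\big)\le C(n,\sigma)\min\Big\{1,\iint_{Q_{2\sigma}}q^n\Big\}.
$$
\end{lemma}

\begin{proof}
Let $\sigma\le\sigma_1<\sigma_2\le2\sigma$, $\sigma_3:=(\sigma_1+\sigma_2)/2$ and $J(b):=\iint_{Q_b}q^{n+1}$. For $f=q$ and $H(q)=q^n$, the right side of \eqref{chain} equals
$$-(n-1)a_tq^n+n\lambda r^2aq^n-n\lambda a^2q^{n+1}.$$
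Multiply by $\zeta^2$, where $\zeta=1$ in $Q_{\sigma_1}$ and $\zeta=0$ outside $Q_{\sigma_3}$, and integrate. Then use Young's inequality, and Lemma \ref{Lsplit} with exponent $n+1$ and radii $\sigma_3,\sigma_2$. We obtain
\begin{equation}\label{cacc}
\begin{aligned}
&\sup_{-\sigma_1^2<t\le0}\int_{B_{\sigma_1}}q^n+\frac{2(n-1)}n\iint_{Q_{\sigma_1}}|\nabla q^{n/2}|^2+\lambda J(\sigma_1)\\
&\qquad\le\frac{C}{(\sigma_2-\sigma_1)^2}\iint_{Q_{\sigma_2}}q^n+2(n-1)\iint_{Q_{\sigma_3}}gq^n\\
&\qquad\le\frac{C}{(\sigma_2-\sigma_1)^2}\iint_{Q_{\sigma_2}}q^n+\frac\lambda2J(\sigma_2).
\end{aligned}
\end{equation}
The last step holds by H\"older's inequality if $4\eta_nC'_{n+1}\le\lambda$. In particular,
$$
J(\sigma_1)\le\tfrac12J(\sigma_2)+C(\sigma_2-\sigma_1)^{-2}\iint_{Q_{2\sigma}}q^n,
$$
and, by Young's inequality in \eqref{cacc},
$$
J(\sigma_1)\le\tfrac34J(\sigma_2)+C(\sigma_2-\sigma_1)^{-2(n+1)}.
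$$
Since $J$ is finite, we may iterate each inequality along radii that increase geometrically to $2\sigma$ \cite[Lemma V.3.1]{Gia}. This gives $J(3\sigma/2)\le C\min\{1,\iint_{Q_{2\sigma}}q^n\}$. The same bound then holds for $\iint_{Q_{3\sigma/2}}q^n$. Now take $\sigma_1=\sigma$ and $\sigma_2=3\sigma/2$ in \eqref{cacc}.
\end{proof}

We fix $k$ with
$$
1<k<\min\{2,\chi\},\qquad(k-1)\big(\|c_0\|_\infty+\|w_0-1\|_\infty\big)\le\eta_2 .
$$
By \eqref{basic}, \emph{Lemma \ref{Lenergy} applies with $n=k$ in every frame}. Put $m:=(k+1)/2\in(1,k)$ and $s_0:=k/(k-m)$. In the original variables, define
$$
F(z_0,r):=r^{2k-N-2}\iint_{Q_r(z_0)}q^k>0.
$$
In the frame $(z_0,r)$ this is $F=\iint_{Q_1}q^k$.

We need a version of De Giorgi's lemma which tolerates an error term that is merely integrable.

\begin{lemma}\label{LDG}
In a frame, let $Q=Q_\sigma(z)\subset Q_4$, and let $f\in C^{2,1}(\overline Q)$ satisfy $\partial_\nu f=0$ on $\partial D$. Suppose that $V,W\ge0$, $\|V\|_{L^{s_0}(Q)}\le L$, and
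$$
|a_t|\le V+W,\qquad af_t-\nabla\cdot(a\nabla f)\le(V+W)f\qquad\text{in }Q\cap\{f>1\}.
$$
Then there is $\Lambda=\Lambda(\sigma,L)$ such that:

{\rm(i)} if $\|f_+\|_{L^k(Q)}\le1$, then $\|(f-\Lambda)_+\|^m_{L^k(Q_{\sigma/2}(z))}\le\iint_QWf_+^m$;

{\rm(ii)} if $W=0$, then $f(z)\le\Lambda(1+\|f_+\|_{L^k(Q)})$.
\end{lemma}

\begin{proof}
Part (ii) follows from (i) applied to $f/(1+\|f_+\|_{L^k(Q)})$. To prove (i), let $\Lambda\ge2$ and $\eta:=\iint_QWf_+^m$, and set
$$
\ell_j:=\Lambda(1-2^{-j-1}),\quad Q^j:=Q_{\sigma(1+2^{-j})/2}(z),\quad f_j:=(f-\ell_j)_+,\quad y_j:=\|f_j\|^m_{L^k(Q^j)}.
$$
On $E_j:=Q^j\cap\{f>\ell_{j+1}\}$ we have $f\le2^{j+2}f_j$ and $f_j\ge2^{-j-2}\Lambda$.

For $H(f)=f_{j+1}^m$, the right side of \eqref{chain} is at most $3(V+W)f^m\mathbf 1_{E_j}$ in $Q^j$. Since $\frac1{s_0}+\frac mk=1$, we have $\iint_{E_j}Vf^m\le C4^jy_j$. Test \eqref{chain} with $\zeta^2$, where $\zeta$ is a cutoff between $Q^{j+1}$ and $Q^j$, and apply Lemma \ref{Llin}(iv) to $\zeta f_{j+1}^{m/2}$. This gives
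$$
\|f_{j+1}^m\|_{L^\chi(Q^{j+1})}\le C4^j(y_j+\eta).
$$
Moreover $|E_j|\le(2^{j+2}/\Lambda)^ky_j^{k/m}$. With $\xi:=1-\frac k{m\chi}\in(0,1)$, H\"older's inequality yields
$$
y_{j+1}\le\|f_{j+1}^m\|_{L^\chi(Q^{j+1})}|E_j|^{\frac mk-\frac1\chi}\le C_0\Lambda^{-m\xi}16^j(y_j+\eta)y_j^\xi .
$$
Choose $\Lambda$ so that $2C_0\Lambda^{-m\xi}\le16^{-1/\xi}$. If both $y_j$ and $\eta$ are at most $16^{-j/\xi}$, then $y_{j+1}\le16^{-(j+1)/\xi}$. Also $y_0\le1$. So if $\eta=0$, then $y_j\to0$. If $\eta>0$, then $y_j<\eta$ at the first $j\ge 0$ with $16^{-j/\xi}<\eta$. Every $y_j$ bounds the left side in (i), and the proof is complete.
\end{proof}

\begin{lemma}\label{Ldecay}
There are $\theta\in(0,\frac18]$ and $\varepsilon_0>0$ such that, for every frame, $F(z_0,r)\le\varepsilon_0$ implies $F(z_0,\theta r)\le\frac12F(z_0,r)$.
\end{lemma}

\begin{proof}
Work in the frame $(z_0,r)$. Lemma \ref{Lenergy} gives $\iint_{Q_{1/2}}q^{k+1}\le CF$. Since $k<m+1<k+1$, also $\iint_{Q_{1/2}}q^{m+1}\le CF$. By Lemma \ref{Lsplit},
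$$|a_t|+\lambda r^2a\le C+g\quad\text{in }Q_{1/4},\qquad\iint_{Q_{1/4}}g^{m+1}\le CF.$$
By \eqref{resc}, the function $f:=F^{-1/k}q$ satisfies the hypotheses of Lemma \ref{LDG}(i) in $Q_{1/4}$, with $V$ constant and $W=g$. H\"older's inequality gives $\iint_{Q_{1/4}}gf^m\le CF^{1-m/k}$. Hence, for $\theta\le\frac18$,
$$
F(z_0,\theta r)=\theta^{2k-N-2}F\iint_{Q_\theta}f^k\le CF\big(\theta^{2k}+\theta^{2k-N-2}F^{k/m-1}\big).
$$
As $k>m$, it suffices to choose first $\theta$ and then $\varepsilon_0$ small.
\end{proof}

We turn to the scales at which $F$ is not small. For $h,\tau\in(0,1]$, consider the following property of a frame and an interval $I=[t_1,t_1+\tau]\subset[-1,0]$:
\begin{equation}\label{thick}
|\{x\in B_2:q(x,t)\ge h\}|\ge h\qquad\text{for every }t\in I.
\end{equation}

\begin{lemma}\label{Lthick}
For each $\varepsilon>0$ there are $h,\tau\in(0,1)$ such that, in every frame with $F\ge\varepsilon$, \eqref{thick} holds for some interval $I\subset[-1,-\tau]$ of length $\tau$.
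\end{lemma}

\begin{proof}
We use the bounds of Lemma \ref{Lenergy} with $n=k$ and $\sigma=2$. From
$$F\le\Big(\iint_{Q_1}q\Big)^{1/k}\Big(\iint_{Q_1}q^{k+1}\Big)^{(k-1)/k}$$
we get $\iint_{Q_1}q\ge\varepsilon':=\varepsilon^k/C$. Also $\int_{B_1}q(t)\le C$ for each $t\in(-1,0]$. So if $\tau$ is small, there is $t_1\in(-1,-2\tau)$ with $\int_{B_1}q(t_1)\ge\varepsilon'/2$.

Let $\zeta(x)$ be a cutoff between $B_1$ and $B_2$. Then $\frac d{dt}\int p\zeta\ge-C\int_{B_2}(|\nabla q|+q^2)$. Since $|\nabla q|=\frac2kq^{1-k/2}|\nabla q^{k/2}|$ and $0<2-k<k$, H\"older's inequality gives
$$
\int_{t_1}^{t_1+\tau}\int_{B_2}(|\nabla q|+q^2)\le C\big(\tau^{1/2}+\tau^{(k-1)/(k+1)}\big).
$$
For small $\tau$ and all $t\in[t_1,t_1+\tau]$ we therefore have
$$
\frac{\varepsilon'}{4A}\le\int_{B_2}q(t)\le h|B_2|+C|\{x\in B_2:q(x,t)\ge h\}|^{1-1/k}.
$$
This gives \eqref{thick} when $h$ is small.
\end{proof}

Positivity on a set of definite measure is enough to reduce $c$.

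\begin{lemma}\label{Lc}
For each $\varepsilon>0$ there are $\delta_1,\sigma_1\in(0,1)$ such that, in every frame with $F\ge\varepsilon$,
$$
\sup_{Q_{\sigma_1}}c\le(1-\delta_1)\sup_{B_L}c(\cdot,-1)+Ce^{-L^2/C}\qquad\text{for all }L\ge2 .
$$
\end{lemma}

\begin{proof}
Take $h,\tau,I$ from Lemma \ref{Lthick}, and put $\sigma_1:=\sqrt{\tau/2}$. Let
$$E:=(B_2\times I)\cap\{q\ge h\},\qquad U:=\min\{\mu,1\}h\mathbf 1_E.$$
Then $|E|\ge h\tau$ and $0\le U\le\min\{1,\mu p\}$. Let $\psi$ solve $\psi_t=\Delta\psi-U\psi$ in $D\times(-1,0]$, with Neumann conditions and $\psi(\cdot,-1)=1$. By comparison, $\psi\ge e^{-1}$.

For $(x,t)\in Q_{\sigma_1}$ and $(y,t')\in E$ we have $d(x,y)\le3$ and $\tau/2\le t-t'\le1$. The lower bound for the heat kernel of $D$ therefore gives
$$
\psi(x,t)=1-\int_{-1}^t\int_DK(x,y,t-t')(U\psi)(y,t')\,dy\,dt'\le1-\delta_1 .
$$
Since $c_t-\Delta c+Uc\le0$, comparison yields
$$c\le\psi\sup_{B_L}c(\cdot,-1)+\|c_0\|_\infty e^{(t+1)\Delta}\mathbf 1_{D\setminus B_L}.$$
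By the Gaussian upper bound, the last term is at most $Ce^{-L^2/C}$ in $Q_{\sigma_1}$.
\end{proof}

Since $w$ does not diffuse, reducing $|w-1|$ requires a pointwise lower bound for $q$.

\begin{lemma}\label{Llower}
For $h,\tau\in(0,1]$ and $L>0$ there is $\delta=\delta(h,\tau,L)>0$ with the following property. If \eqref{thick} holds in a frame and $pc\le L$ in $Q_8$, then $q\ge\delta$ in $B_1\times[t_1+\frac\tau2,t_1+\tau]$.
\end{lemma}

\begin{proof}
For $0<\delta<h/2$ let $f:=\ln\frac h{q+\delta}$ and $\ell:=\ln\frac h\delta$, so that $f\le\ell$. In this proof the constants $C$ do not depend on $\delta$. By \eqref{resc},
$$
af_t-\nabla\cdot(a\nabla f)+a|\nabla f|^2=\frac q{q+\delta}\big(a_t+\lambda a(p-r^2)\big).
$$
Where $f>0$ we have $q<1$. There, both the right side and $|a_t|$ are at most $V:=C(1+|c_t|)$. Lemma \ref{Lsplit} gives $\|V\|_{L^{s_0}(Q_4)}\le C$.

Taking $H(f)=f_+$ in \eqref{chain}, we find that, in the weak sense,
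$$
\partial_t(af_+)-\nabla\cdot(a\nabla f_+)+a|\nabla f_+|^2\le V(1+\ell).
$$
Test this over $I$ with $\zeta(x)^2$, where $\zeta$ is a cutoff between $B_2$ and $B_3$. We get $\int_I\int_{B_2}|\nabla f_+|^2\le C(1+\ell)$. By \eqref{thick}, for each $t\in I$ the function $f_+(\cdot,t)$ vanishes on a subset of $B_2$ of measure at least $h$. The Poincar\'e inequality thus gives $\int_I\int_{B_2}f_+^2\le C(1+\ell)$.

Let $z\in B_1\times[t_1+\frac\tau2,t_1+\tau]$. Then $Q_{\sqrt{\tau/2}}(z)\subset B_2\times I$. Since $k<2$, Lemma \ref{LDG}(ii) gives $f(z)\le C(1+\ell)^{1/2}$. For small $\delta$ this is at most $\ell-\ln2$, which means that $q(z)\ge\delta$.
\end{proof}

We can now exclude large maxima.

\begin{lemma}\label{Lbound}
The function $p$ is bounded in $\Omega\times(0,T_{\max})$.
\end{lemma}

\begin{proof}
Suppose not. Then for every large $M$ there is a point $z_0=(x_0,t_0)$, depending on $M$, with
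$$q(z_0)=M=\max_{\overline\Omega\times[0,t_0]}q,\qquad t_0\ge\min\{1,T_{\max}/2\}.$$
Put $r_j:=\theta^{-j}M^{-1/2}$ for $j\ge0$. For each fixed $j$, the pair $(z_0,r_j)$ is a frame once $M$ is large.

\smallskip
\emph{Step 1. There is $\varepsilon>0$, independent of $j$ and $M$, such that $F(z_0,r_j)\ge\varepsilon$ whenever $(z_0,r_j)$ is a frame.}
In the frame $(z_0,r_0)$ we have $q\le1$ in $Q_8$ and $q(0,0)=1$. So $\|a_t\|_{L^{s_0}(Q_1)}\le C$ by Lemma \ref{Lsplit}. Lemma \ref{LDG}(ii), applied to $F^{-1/k}q$ in $Q_1$, gives $1\le CF^{1/k}$. Thus $F(z_0,r_0)\ge\varepsilon$ for some $\varepsilon\in(0,\varepsilon_0]$. If $F(z_0,r_{j+1})<\varepsilon$, then $F(z_0,r_j)<\varepsilon$ by Lemma \ref{Ldecay}. The claim follows by induction.

\smallskip
\emph{Step 2. For each $j$, $\sup_{Q_{r_j}(z_0)}c\to0$ as $M\to\infty$.}
The numbers $S_j:=\limsup_{M\to\infty}\sup_{Q_{r_j}(z_0)}c$ are nondecreasing and bounded. Let $S$ be their limit. Choose $i$ with $\theta^i\le\sigma_1$, where $\sigma_1$ is from Lemma \ref{Lc}, and apply that lemma in the frame $(z_0,r_{j+i})$. We get
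$$S_j\le(1-\delta_1)S+Ce^{-L^2/C}\qquad\text{for all }j\ge0,\ L\ge2.$$
Letting $j,L\to\infty$ gives $S=0$.

\smallskip
\emph{Step 3. For each $j$, $\sup_{Q_{r_j}(z_0)}|w-1|\to0$ as $M\to\infty$.}
In the frame $(z_0,r_j)$ we have $p\le A\theta^{-2j}$ in $Q_8$. By Step 2, $pc\le1$ in $Q_8$ once $M$ is large, depending on $j$. We may then apply Lemmas \ref{Lthick} and \ref{Llower}. In the original variables they give
$$
p\ge\delta r_j^{-2}\ \text{ in }B_{r_j}(x_0)\times I_j,\qquad I_j\subset[t_0-r_j^2,\,t_0-\tau r_j^2],\qquad|I_j|=\tfrac\tau2r_j^2,
$$
where $\delta$ and $\tau$ do not depend on $j$ or $M$.

Now choose $i$ with $\theta^{2i}<\tau$, and fix $l\in\mathbb N$. For large $M$, the intervals $I_{j+i},I_{j+2i},\dots,I_{j+li}$ are defined, pairwise disjoint, and lie before the time $t_0-r_j^2$. The corresponding balls all contain $B_{r_j}(x_0)$. Hence $\int_0^tp(x,t')\,dt'\ge l\delta\tau/2$ for $(x,t)\in Q_{r_j}(z_0)$. Since $l$ is arbitrary, the claim follows from \eqref{basic}.

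\smallskip
\emph{Step 4.}
Fix $j\ge1$. By Steps 2 and 3, for large $M$ we may apply Lemma \ref{Lenergy} in the frame $(z_0,r_j)$ with $n=N+1$ and $\sigma=\frac12$. Thus $\iint_{Q_{1/2}}q^{N+2}\le C$, with $C$ independent of $j$ and $M$. In this frame, H\"older's inequality gives
$$
\varepsilon\le F(z_0,r_0)=\theta^{j(2k-N-2)}\iint_{Q_{\theta^j}}q^k\le C\theta^{j(2k-N-2)}\theta^{j(N+2-k)}=C\theta^{jk}.
$$
This is false for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Combine Lemmas \ref{Lloc}, \ref{Lext} and \ref{Lbound}.
\end{proof}

\begin{remark}
The damping enters only through Lemma \ref{Lenergy}, where its size affects the choice of $k$ and the constants. That lemma does need $\lambda>0$, which is also a standing assumption in \cite{PW}. We make no claim for $\lambda=0$.
\end{remark}

\section{Proof of Theorem 1.2}

From now on the solution is global and bounded, and constants may depend on it unless we say otherwise. We write $u:=p-1$.

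\subsection{Uniform convergence of solutions}

We first show that $p$ stays away from zero. This is what makes a condition on $w_0$ unnecessary.

\begin{lemma}\label{Lpos}
There are $\delta,T_0>0$ such that $p\ge\delta$ in $\Omega\times[T_0,\infty)$.
\end{lemma}

\begin{proof}
We use frames with $r=R$, in which $B_1=D$. Let $\mathcal M(t):=\int_\Omega p(\cdot,t)$. Then
$$\mathcal M'=\lambda\int_\Omega p(1-p)\ge-C\mathcal M,$$
so $\mathcal M(t)\le C\mathcal M(t_0)$ for $t\in[t_0-R^2,t_0]$. Since $p$ is bounded, it follows that $F(z_0,R)\le C\mathcal M(t_0)$. Lemmas \ref{Lsplit} and \ref{LDG}(ii), applied to $F^{-1/k}q$, give
$$\|p(\cdot,t_0)\|_\infty\le C\mathcal M(t_0)^{1/k}\qquad\text{for all }t_0\ge64R^2.$$
Hence there is $m_0>0$ such that $\mathcal M(t_0)\le m_0$ implies $p(\cdot,t_0)<1$, and so $\mathcal M'(t_0)>0$. Therefore $\mathcal M(t)\ge\min\{m_0,\mathcal M(64R^2)\}>0$ for $t\ge64R^2$.

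Together with the upper bound for $p$, this gives \eqref{thick} with $I=[-1,0]$ and a fixed $h$ whenever $t_0\ge T_0:=65R^2$. Now apply Lemma \ref{Llower}.
\end{proof}

\begin{lemma}\label{Lexp}
There is $\omega>0$ such that $\|u(t)\|_\infty+\|\nabla q(t)\|_\infty\le Ce^{-\omega t}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $\omega_0:=\gamma\delta/2$. By Lemma \ref{Lpos} and \eqref{basic}, $|w-1|\le Ce^{-\omega_0t}$, and $\gamma p(1+\rho(w-1))\ge\omega_0$ for large $t$. With $X$ and $Y$ as in Lemma \ref{Lext}, it follows from \eqref{gradw} and \eqref{XY} that
$$
X(t)\le Ce^{-\omega_0t}\Big(1+\int_0^t(1+Y)\Big)\le C(1+t)e^{-\omega_0t}\Big(1+\sup_{[0,t]}X\Big).
$$
The factor $C(1+t)e^{-\omega_0t}$ is eventually below $\frac12$. So $X$ is bounded, and then it decays exponentially. By \eqref{XY}, $\|\nabla\Phi\|_2$ also decays exponentially, and $\|q(t)\|_{C^{1+\beta'}}\le C(1+t)$.

For $t\ge T_0$, testing the equation for $p$ with $u$ gives
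$$
\frac12\frac d{dt}\int_\Omega u^2=-\int_\Omega|\nabla u|^2+\int_\Omega p\nabla\Phi\cdot\nabla u-\lambda\int_\Omega pu^2\le C\|\nabla\Phi\|_2^2-\lambda\delta\int_\Omega u^2 .
$$
Thus $\|u\|_2$ decays exponentially. So does $\|a-e^\rho\|_\infty$, and hence so does $\|q-e^{-\rho}\|_2$. Interpolating with the $C^{1+\beta'}$ bound, we see that $\|q-e^{-\rho}\|_{C^1}$ decays exponentially. Since $p=aq$, the lemma follows.
\end{proof}

\subsection{Optimal exponential rates}

We shall use the elementary estimate
\begin{equation}\label{conv}
\int_0^t\big(1+(t-t')^{-1/2}\big)e^{-b_1(t-t')}e^{-b_2t'}dt'\le Ce^{-bt}
\quad\text{if }b_1,b_2\ge b\text{ and }\max\{b_1,b_2\}>b .
\end{equation}
The first two equations of \eqref{sys} can be written as
$$c_t=\Delta c-(1+\mu)c-\mu uc,\qquad u_t=\Delta u-\lambda u-\nabla\cdot(p\nabla\Phi)-\lambda u^2.$$
The no-flux condition justifies the variation-of-constants formula for $u$, with $e^{t\Delta}\nabla\cdot$ defined as in Lemma \ref{Llin}(i). Writing $\mathcal K(t):=(1+t^{-1/2})e^{-\lambda_1t}$, we obtain
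\begin{align}
\|\nabla c(t)\|_\infty&\le Ce^{-(1+\mu+\lambda_1)t}\|c_0\|_{C^2}+C\int_0^t\mathcal K(t-t')e^{-(1+\mu)(t-t')}\|uc(t')\|_\infty\,dt',\label{Dc}\\
\|u(t)\|_\infty&\le e^{-\lambda t}\|u(0)\|_\infty+\int_0^te^{-\lambda(t-t')}\Big(C\mathcal K(t-t')\|p\nabla\Phi(t')\|_\infty+\lambda\|u(t')\|_\infty^2\Big)dt'.\label{Du}
\end{align}
The constants in \eqref{Dc} and \eqref{Du} depend only on $\Omega$ and $\mu$.

\begin{lemma}\label{Lcw}
The estimates \eqref{rc}, \eqref{rw} and \eqref{low} hold.
\end{lemma}

\begin{proof}
By Lemma \ref{Lexp}, $P:=\int_0^\infty\|u\|_\infty\,dt$ is finite. Comparison, and integration over $\Omega$, give
\begin{equation}\label{cup}
c\le\|c_0\|_\infty\exp\Big(-(1+\mu)t+\mu\int_0^t\|u\|_\infty\Big),\qquad\int_\Omega c\ge e^{-\mu P}e^{-(1+\mu)t}\int_\Omega c_0 .
\end{equation}
Then \eqref{Dc} and \eqref{conv} yield \eqref{rc}. By \eqref{basic},
\begin{equation}\label{wlim}
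e^{\gamma t}(w-1)=(w_0-1)\exp\Big(-\gamma\int_0^tu\Big).
\end{equation}
This completes \eqref{low} and gives the bound for $w-1$ in \eqref{rw}. Finally, we may assume that $\omega\le\min\{1,\gamma\}$ in Lemma \ref{Lexp}. By \eqref{gradw}, the function $v:=e^{\gamma t}\nabla w$ then satisfies $|v_t|\le Ce^{-\omega t}(1+|v|)$, so it is bounded.
\end{proof}

\begin{lemma}\label{Lp}
We have $\|u(t)\|_\infty+\|\nabla\Phi(t)\|_\infty\le Ce^{-\kappa t}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Suppose that $\|u(t)\|_\infty\le Ce^{-\omega t}$ for some $\omega\in(0,\kappa)$, and put
$$\omega':=\min\{\kappa,\ \omega+\tfrac12\min\{\omega,1\}\}.$$
Since $1+\mu+\lambda_1\ge\omega'$ and $1+\mu+\omega>\omega'$, it follows from \eqref{Dc}, \eqref{rc} and \eqref{conv} that $\|\nabla c\|_\infty\le Ce^{-\omega't}$. As $\gamma\ge\omega'$, \eqref{rw} gives $\|\nabla\Phi\|_\infty\le Ce^{-\omega't}$. Since $\lambda\ge\omega'$, $\lambda+\lambda_1>\omega'$ and $2\omega>\omega'$, \eqref{Du} and \eqref{conv} now give $\|u\|_\infty\le Ce^{-\omega't}$. Starting from Lemma \ref{Lexp}, we reach $\omega'=\kappa$ after finitely many steps.
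\end{proof}

It remains to show that $\kappa$ cannot be increased.

\begin{lemma}\label{Lsharp}
If all parameters are positive, there are data satisfying \eqref{data} such that $\liminf_{t\to\infty}e^{\kappa t}\|u(t)\|_\infty>0$.
\end{lemma}

\begin{proof}
If $\kappa=\lambda$, take $(p_0,c_0,w_0)\equiv(\frac12,0,1)$. Then $p=(1+e^{-\lambda t})^{-1}$, and the claim holds.

For the other two cases, let $\varphi$ be a Neumann eigenfunction of $-\Delta$ with eigenvalue $\lambda_*>0$. By Lemma \ref{Lp},
$$
\frac d{dt}\int_\Omega u\varphi+(\lambda+\lambda_*)\int_\Omega u\varphi=\int_\Omega\nabla\Phi\cdot\nabla\varphi+O(e^{-2\kappa t}).
$$
Since $\lambda+\lambda_*>\kappa$, it suffices to find data and $\varphi$ such that
\begin{equation}\label{ell}
e^{\kappa t}\int_\Omega\nabla\Phi\cdot\nabla\varphi\to\ell\ne0\qquad\text{as }t\to\infty .
\end{equation}
Indeed, $e^{\kappa t}\int_\Omega u\varphi$ then tends to $\ell/(\lambda+\lambda_*-\kappa)$.

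Suppose that $\kappa=\gamma$. Choose a smooth $w_0\ge0$ such that $w_0-1$ vanishes somewhere but not everywhere, and take $c_0\equiv0$ and $p_0=e^{\rho w_0}$. By \eqref{wlim}, $e^{\gamma t}(w-1)$ converges uniformly to a function $w_\infty$ with the same zeros as $w_0-1$. In particular $w_\infty$ is not constant, so $\int_\Omega w_\infty\varphi\ne0$ for some $\varphi$ as above. Since $\Phi=\rho w$, \eqref{ell} holds with $\ell=\rho\lambda_*\int_\Omega w_\infty\varphi$.

Suppose finally that $\kappa=1+\mu+\lambda_1$. Take $\lambda_*=\lambda_1$, $p_0\equiv w_0\equiv1$ and $c_0=\eta(\|\varphi\|_\infty+\varphi)$, where $\eta>0$ is small. Then $w\equiv1$. In the rest of the proof, constants do not depend on $\eta$. Let
$$Z(t):=\sup_{0\le t'\le t}e^{\kappa t'}\|u(t')\|_\infty.$$
As long as $Z\le1$, the estimates \eqref{cup}, \eqref{Dc} and \eqref{Du} give in turn
$$
\|c\|_\infty\le C\eta e^{-(1+\mu)t},\qquad\|\nabla c\|_\infty\le C\eta e^{-\kappa t},\qquad Z\le C\eta+CZ^2 .
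$$
Since $Z$ is continuous and $Z(0)=0$, for small $\eta$ we get $Z\le2C\eta$ for all $t$. Therefore
$$
\frac d{dt}\Big(e^{\kappa t}\int_\Omega c\varphi\Big)=-\mu e^{\kappa t}\int_\Omega uc\varphi=O\big(\eta^2e^{-(1+\mu)t}\big).
$$
So $e^{\kappa t}\int_\Omega c\varphi$ tends to a limit $\ell_0=\eta\int_\Omega\varphi^2+O(\eta^2)$, which is positive for small $\eta$. Because $\nabla\Phi=\alpha\nabla c+O(c|\nabla c|)$, \eqref{ell} holds with $\ell=\alpha\lambda_1\ell_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The estimate \eqref{rp} is contained in Lemma \ref{Lp}, and \eqref{rc}--\eqref{low} are Lemma \ref{Lcw}. The last assertion is Lemma \ref{Lsharp}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AC} A.~R.~A. Anderson and M.~A.~J. Chaplain, Continuous and discrete mathematical models of tumor-induced angiogenesis, \emph{Bull. Math. Biol.} 60 (1998), 857--899.

\bibitem{CPZ} L. Corrias, B. Perthame and H. Zaag, Global solutions of some chemotaxis and angiogenesis systems in high space dimensions, \emph{Milan J. Math.} 72 (2004), 1--28.

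\bibitem{Gia} M. Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton University Press, 1983.

\bibitem{GS} P. Gyrya and L. Saloff-Coste, Neumann and Dirichlet heat kernels in inner uniform domains, \emph{Ast\'erisque} 336 (2011).

\bibitem{HP} M. Hieber and J. Pr\"uss, Heat kernels and maximal $L^p$--$L^q$ estimates for parabolic evolution equations, \emph{Comm. Partial Differential Equations} 22 (1997), 1647--1669.

\bibitem{LSU} O.~A. Lady\v zenskaja, V.~A. Solonnikov and N.~N. Ural'ceva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, American Mathematical Society, 1968.

\bibitem{LW} J. Lankeit and Y. Wang, Global existence, boundedness and stabilization in a high-dimensional chemotaxis system with consumption, \emph{Discrete Contin. Dyn. Syst.} 37 (2017), 6099--6121.

\bibitem{MT} C. Morales-Rodrigo and J.~I. Tello, Global existence and asymptotic behavior of a tumor angiogenesis model with chemotaxis and haptotaxis, \emph{Math. Models Methods Appl. Sci.} 24 (2014), 427--464.

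\bibitem{Moser} J. Moser, A Harnack inequality for parabolic differential equations, \emph{Comm. Pure Appl. Math.} 17 (1964), 101--134.

\bibitem{PW} P.~Y.~H. Pang and Y. Wang, Asymptotic behavior of solutions to a tumor angiogenesis model with chemotaxis--haptotaxis, \emph{Math. Models Methods Appl. Sci.} 29 (2019); arXiv:1903.10835.

\bibitem{SWY1} F. Shi, W. Wang and G. Yang, Global regularity for the chemotaxis--Stokes system with signal consumption in $\mathbb R^3$, arXiv:2609.35204 (2026).

\bibitem{SWY2} F. Shi, W. Wang and G. Yang, Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension, arXiv:2612.03707 (2026).

\bibitem{TW} Y. Tao and M. Winkler, Eventual smoothness and stabilization of large-data solutions in a three-dimensional chemotaxis system with consumption of chemoattractant, \emph{J. Differential Equations} 252 (2012), 2520--2543.

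\bibitem{Win} M. Winkler, Aggregation vs.\ global diffusive behavior in the higher-dimensional Keller--Segel model, \emph{J. Differential Equations} 248 (2010), 2889--2905.

\bibitem{XW} C. Xu and Y. Wang, Asymptotic behavior of a tumor angiogenesis model with haptotaxis, \emph{Mathematics} 8 (2020), 664.

\end{thebibliography}

\end{document}
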